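# The least possible proportion of $m$-th power residues up to $x$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granville and Soundararajan proved that, for every prime $\ell$, at least a proportion $\gamma_m+o(1)$ of the integers up to $x$ are $m$-th powers modulo $\ell$, where $\gamma_m>0$. Their bounds leave $\log(1/\gamma_m)$ anywhere between $m\log m$ and $\exp(cm^4\log m)$. We prove that
$$\gamma_m=\Big(\frac{C+o(1)}{m\log m}\Big)^m,\qquad C=2.057\ldots .$$
We also prove that the corresponding constant for logarithmic density is $e^{-(1/e+o(1))m}$.

## 1. Introduction

For $m\ge2$ and a prime $\ell$, let $R_{m,\ell}$ be the set of positive integers congruent to an $m$-th power modulo $\ell$. Following Granville and Soundararajan [2], put
$$\gamma_m=\liminf_{x\to\infty}\inf_\ell\frac1x\sum_{\substack{n\le x\\ n\in R_{m,\ell}}}1,\qquad 
\gamma_m'=\liminf_{x\to\infty}\inf_\ell\frac1{\log x}\sum_{\substack{n\le x\\ n\in R_{m,\ell}}}\frac1n .$$
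The modulus may be arbitrarily large compared with $x$. Thus character sum estimates, and even the Generalized Riemann Hypothesis, do not address these constants.

**Previous results.** Heath-Brown conjectured that $\gamma_2>0$, and Hall [5] proved it. Granville and Soundararajan [2] showed that $\gamma_2=0.1715\ldots$, as Hall and Montgomery had conjectured, and that $\gamma_2'=1/2$. They left the determination of both constants open for $m\ge3$. Their bounds, in [2, Theorem 2] and [3, §1, Example 1], are $\gamma_m>0$ for every $m$, and
$$\exp\Big(-\exp\big((3/\pi^4+o(1))\,m^4\log m\big)\Big)\le\gamma_m\le\rho(m),$$
$$2^{1-m}\le\gamma_m'\le\min_{\beta\ge0}e^{-\beta}\sum_{k\ge0}\frac{\beta^{km}}{(km)!}.$$
Here $\rho$ is Dickman's function. Taking $\beta=m/e$ gives $\gamma_m'\le3e^{-m/e}$. I know of no later improvement of these bounds.

**New results.** Let $\kappa=0.2784\ldots$ be the solution of $\kappa e^{\kappa}=1/e$.

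**Theorem 1.** *As $m\to\infty$,*
$$\log\gamma_m=-m\left(\log m+\log\log m-1+\kappa+O\Big(\frac{(\log\log m)^2}{\log m}\Big)\right).$$
*In particular,*
$$\gamma_m=\Big(\frac{e^{1-\kappa}+o(1)}{m\log m}\Big)^m=\rho(m)\,e^{-(\kappa+o(1))m}.$$

**Theorem 2.** *We have $\log\gamma_m'=-m/e+O(\log^2m)$.*

Both bounds in Theorem 1 are new, as is the lower bound in Theorem 2. The lower bounds hold for the set $\{n:F(n)=1\}$, uniformly over all completely multiplicative $F$ with values in the $m$-th roots of unity. The theorems determine the asymptotic size of both constants to within a factor $e^{o(m)}$. They do not give the exact value for any individual $m\ge3$.

**Method.** We start from the key step of Pollack [9, Lemma 2.5], which develops ideas of Vinogradov and Davenport–Erdős. Let $q$ be the product of the prime nonresidues up to $y$. Every $y$-smooth integer coprime to $q$ is a residue. So either there are many residues, or there are many small prime nonresidues.

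Pollack excludes the first alternative using the Burgess bounds. We cannot do so, and instead make use of the second. We stop at the first $y$ at which the prime nonresidues have a prescribed small reciprocal sum, and count residues $n=b\,d\,w$, where:

- $b$ has no prime factor up to $y$;
- $d$ is composed of primes dividing $q$ and cancels the class of $b$, with Kneser's theorem showing that the required classes are available;
- $w$ is $y$-smooth and coprime to $q$.

Hildebrand's sieve bound and a descent through the divisors of $m$, which we also use, appear in the proof that $\gamma_m>0$ in [2].

## 2. Tools

The letter $p$ denotes a prime. We write
$$G=\mathbb Z/m\mathbb Z,\qquad L=\log m,\qquad \delta=\frac{(\log L)^2}{L},\qquad \Lambda=\log(mL)-1+\kappa .$$
The definition of $\kappa$ gives $e^{-\Lambda}=e^2\kappa/(mL)$. Theorem 1 states that $\log\gamma_m=-\Lambda m+O(\delta m)$.

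Let $\Psi(Z,y)$ count the $y$-smooth integers up to $Z$, and let $\Psi_q(Z,y)$ count those coprime to $q$. We use Mertens' theorems, the positivity of $\gamma_m$, and the following known results.

**(A) Smooth and rough numbers** ([1], [10, III.5–6]). We have $\Psi(y^u,y)\sim\rho(u)y^u$ as $y\to\infty$, uniformly for bounded $u\ge1$. Moreover,
$$\log\rho(u)=-u\big(\log u+\log\log u-1+O(\log\log u/\log u)\big).$$
Treating $r\le m/L^2$ and $r>m/L^2$ separately, we get, uniformly for $0\le r\le10m$,
$$\log\rho(r)=-r\log(rL/e)+O(\delta m),\qquad\text{and hence}\qquad\rho(r)=m^{-r+o(m)}.\tag{1}$$
In particular,
$$\rho\big(m+(\kappa+O(\delta))m/L\big)=e^{-\Lambda m+O(\delta m)}.\tag{2}$$
For $Z\ge y^2$, the number of integers up to $Z$ with no prime factor $\le y$ is $\asymp Z/\log y$.

**(B) Hildebrand's sieve bound** ([7]; see also [4]). Fix $R$. Let $\mathcal P$ be a set of primes up to $Z$ with $E=\prod_{p\in\mathcal P}(1-1/p)^{-1}\le R$. As $Z\to\infty$, at least $(\rho(E)-o(1))Z$ integers up to $Z$ have no prime factor in $\mathcal P$, uniformly in $\mathcal P$.

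**(C) An upper bound for multiplicative functions** ([6, Theorem 01]). Let $g\ge0$ be multiplicative. Suppose that $\sum_{p\le z}g(p)\log p\le Az$ for all $z$, and that $\sum_p\sum_{j\ge2}g(p^j)p^{-j}\log p^j\le B$. Then
$$\sum_{n\le X}g(n)\le(A+B+1)\frac X{\log X}\sum_{n\le X}\frac{g(n)}n .$$

**(D) Small primes** ([3, §1, Hall's theorem and Proposition 3]). Let $F$ be completely multiplicative with values in the $m$-th roots of unity. Let $F_z$ be the completely multiplicative function that equals $1$ at $p\le z$ and $F(p)$ at $p>z$. Put
$$M(F)=\frac1x\sum_{n\le x}F(n),\qquad \Theta(F,z)=\prod_{p\le z}\frac{1-1/p}{1-F(p)/p},\qquad S=\sum_{\substack{p\le x\\F(p)\ne1}}\frac1p .$$
Then $M(F)\ll_m e^{-c_mS}$ for some $c_m>0$, and
$$M(F)=\Theta(F,z)M(F_z)+O(e^{2S}\log z/\log x).$$
Use the second estimate if $S\le\frac14\log\log x$. Otherwise apply the first to both $F$ and $F_z$. For fixed $m$ and $z$ this gives, uniformly in $F$,
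$$M(F)=\Theta(F,z)M(F_z)+o(1)\qquad(x\to\infty).\tag{3}$$

**(E) Kneser's theorem** ([8, Chapter 4]). If $A_1,\dots,A_k\subset G$ are nonempty and $J$ is the stabilizer of their sum, then
$$|A_1+\dots+A_k|\ge|J|+\sum_i\big(|A_i+J|-|J|\big).$$

**Lemma 3.** *Let $A_1,\dots,A_k\subset G$ each contain $0$ and have two or three elements. Suppose that $\sum_i(|A_i|-1)\ge m-1$. Then there are a subgroup $H\neq0$ and an index set $I$ such that $|I|<|H|$ and $\sum_{i\in I}A_i=H$.*

*Proof.* Call $|A_i|-1$ the weight of $A_i$. Let $H$ be a minimal nonzero subgroup such that the sets contained in $H$ have total weight at least $|H|-1$. Put $n=|H|$. Choose at most $n-1$ of these sets, of total weight at least $n-1$. Let $S\subset H$ be their sum, and let $J$ be its stabilizer.

Suppose that $S\ne H$. Then (E) excludes $J=0$, so $j=|J|$ satisfies $2\le j<n$. Since $|S|\le n-j$, (E) also shows that at most $n/j-2$ of the chosen sets are not contained in $J$. The remaining sets have total weight at least
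$$n-1-2(n/j-2)\ge j+1,$$
because $j+2n/j\le n+2$. This contradicts the minimality of $H$. ∎

## 3. Labellings, and the upper bound in Theorem 1

A *labelling* is a map $f:\mathbb N\to G$ with $f(ab)=f(a)+f(b)$ for all $a,b$. Put $N_f(x)=\#\{n\le x:f(n)=0\}$. Expanding logarithms shows that, for every character $\psi$ of $G$,
$$\Theta(\psi\circ f,z)=\exp\Big(\sum_{a\in G}\beta_a(\psi(a)-1)\Big),\qquad \beta_a=\sum_{p\le z}\ \sum_{\substack{j\ge1\\ jf(p)=a}}\frac1{jp^j}.\tag{4}$$

**Lemma 4.** *We have $\gamma_m=\liminf_{x\to\infty}\inf_fN_f(x)/x$. For any fixed $y_0$, this remains true if $f$ is restricted to labellings that vanish at all $p\le y_0$.*

*Proof.* We first show that the restriction does not change the right side. Let $f$ be any labelling, and let $\eta>0$ be small. Define $\beta_a$ by (4) with $z=y_0$. The sum $B=\sum_a\beta_a$ depends only on $y_0$. Fix $y_1>\max(y_0,1/\eta)$, and then fix $z$ with $\sum_{y_1<p\le z}1/p\ge m(B+1/\eta)$.

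Some label $a_0$ is taken on a set of primes in $(y_1,z]$ with reciprocal sum at least $B+1/\eta$. Inside this set choose disjoint subsets $E_a$, for $a\in G$, with reciprocal sums in $[\beta_a-\eta,\beta_a]$. Define $f'(p)=0$ for $p\le y_0$, $f'(p)=a$ for $p\in E_a$, and $f'(p)=f(p)$ otherwise.

If $\psi(a_0)=1$, then (4) gives $\Theta(\psi\circ f',z)=\Theta(\psi\circ f,z)e^{O_m(\eta)}$. If $\psi(a_0)\ne1$, both products have modulus at most
$$\exp\big(-(1-\operatorname{Re}\psi(a_0))/\eta\big)=O_m(\eta).$$
The two labellings agree at all $p>z$. By (3) and orthogonality, $N_{f'}(x)=N_f(x)+O_m(\eta x)+o(x)$, uniformly in $f$. Letting $\eta\to0$ proves the claim.

Now let $\ell$ be prime. A character modulo $\ell$ of order $\gcd(m,\ell-1)$ gives a labelling, once we set $f(\ell)=0$. Every $n$ with $f(n)=0$ lies in $R_{m,\ell}$. So $\gamma_m$ is at least the right side.

Conversely, let $f$ vanish at all $p\le m$. For $p>m$, the extension $\mathbb Q(\zeta_m,p^{1/m})/\mathbb Q(\zeta_m)$ is totally ramified of degree $m$ above $p$. The corresponding extensions for the other primes are unramified above $p$. Hence some automorphism of the compositum fixes $\zeta_m$ and multiplies $p^{1/m}$ by $\zeta_m^{f(p)}$ for every $p\le x$. Chebotarev's theorem gives a prime $\ell>x$ such that an integer $n\le x$ lies in $R_{m,\ell}$ exactly when $f(n)=0$. ∎

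**The upper bound.** Let $m$ be large and put $u=m+\kappa m/L$. Set $f(p)=0$ for $p\le x^{1/u}$ and $f(p)=1$ for larger $p$. Since $u<2m$, an integer $n\le x$ has $f(n)=0$ exactly when it has $0$ or $m$ prime factors above $x^{1/u}$, counted with multiplicity. Only $o(x)$ integers have a repeated prime factor of this size. Therefore
$$\gamma_m\le\rho(u)+\frac1{m!}\int_{\substack{t_i\ge1\\ \sum t_i\le u}}\frac{dt_1\cdots dt_m}{t_1\cdots t_m}\le\rho(u)+\frac{(u-m)^m}{m!^2}.$$
The last term is at most $(e^2\kappa/(mL))^m=e^{-\Lambda m}$. By (2), $\gamma_m\le e^{-\Lambda m+O(\delta m)}$.

## 4. The lower bound in Theorem 1

### 4.1. Sieving out the first nonresidues

Let $m$ be large, and put $\Gamma_k=-\log\gamma_k<\infty$. Define $K\ge m$ by
$$K\log K=mL+2\max_{2\le k\le m/2}\Gamma_k .$$
Thus $\gamma_k\ge K^{-K/2}$ for $2\le k\le m/2$.

Take $y_0$ sufficiently large in terms of $m$. By Lemma 4, it suffices to bound $N_f(x)/x$ when $x\ge y_0$ and $f$ vanishes at all $p\le y_0$. In this section implied constants are absolute, and $o(\cdot)$ refers to $m\to\infty$, uniformly in $f$ and $x$.

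Define the *mass* of a set $Q$ of primes to be $\mu(Q)=L\sum_{p\in Q}1/p$. If the primes $p\le x$ with $f(p)\ne0$ have mass less than $\log L$, then $N_f(x)\ge x/2$ and we are done.

Otherwise, let $y\le x$ be least such that $P=\{p\le y:f(p)\ne0\}$ has mass at least $\log L$. Then $y\in P$, $y>y_0$ and $\mu(P)\le\log L+1$. Put
$$q=\prod_{p\in P}p,\qquad t(Z)=\frac q{\varphi(q)}\cdot\frac{\log Z}{\log y},\qquad v(p)=\mu(P\cap[1,p]).$$
For $p\in P$, Mertens' theorem gives
$$\frac{\log p}{\log y}\le\Big(1+\frac1m\Big)\prod_{p'\in P,\ p'>p}\Big(1-\frac1{p'}\Big).$$
Consequently
$$t(p)\le\exp\big(v(p)/L+O(1/m)\big)=1+\frac{v(p)+O(\delta)}L\qquad(p\in P).\tag{5}$$
In particular, $1\le t(y)\le1+o(1)$.

Apply (B) to $P$ together with all the primes in $(y,Z]$. Since $y_0$ is large in terms of $m$, we obtain
$$\Psi_q(Z,y)\ge\tfrac12\,\rho(t(Z))\,Z\qquad(y\le Z\le y^{3K}).\tag{6}$$
Every integer counted in (6) has label $0$.

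### 4.2. Producing every label in a subgroup

For $h\in G$ and $T\ge0$, let $\mathcal D(h,T)$ be the set of integers $d$ composed of primes of $P$ such that $f(d)=h$ and $t(d)\le T$. For a subgroup $H$, put
$$W(H,T)=\min_{h\in H}\sum_{d\in\mathcal D(h,T)}\frac{\rho(T-t(d))}d .$$

**Proposition 5.** *There are a subgroup $H\ne0$ and a number $T\le m+(\kappa+O(\delta))m/L$ such that*
$$W(H,T)\ge\begin{cases}e^{-\Lambda m-O(\delta m)}&\text{if }H=G,\\ m^{-3|H|/2-o(m)}&\text{if }H\ne G.\end{cases}$$

*Proof.* Let $\varepsilon=L^{-2}$, and put
$$P_1=\{p\in P:t(p)\le1/2\},\qquad P_2=P\setminus P_1 .$$
Call $P_i$ *mixed* if it is the union of two sets $Q,Q'$, each of mass at least $\varepsilon$, with $f(Q)\cap f(Q')=\emptyset$.

**Case 1: one of $P_1,P_2$ is mixed.** Let $k=\lceil m/2\rceil$. Choose $p_1,\dots,p_k\in Q$ and $p_1',\dots,p_k'\in Q'$ independently, each with probability proportional to its reciprocal. Lemma 3, applied to the sets $\{0,f(p_i),f(p_i')\}$, gives $H$ and $I$ with $|I|\le\min(|H|,k)$. Put
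$$T=\Big\lceil\sum_{i\in I}\max\big(t(p_i),t(p_i')\big)\Big\rceil\le m .$$
The triple $(H,I,T)$ has $e^{O(m)}$ possible values. Fix one that occurs with probability at least $e^{-O(m)}$.

Let $h\in H$. Whenever this triple occurs, we can select one of $1,p_i,p_i'$ for each $i\in I$ so that the product $d$ has label $h$. There are at most $3^k$ selection patterns. So for some fixed pattern, the triple occurs and $f(d)=h$ with probability at least $e^{-O(m)}$.

Suppose this pattern selects $j$ primes. It produces any given $d$ with probability at most $j!\,(L/\varepsilon)^j/d$. Hence the successful values of $d$ satisfy
$$\sum 1/d\ge m^{-j-o(m)}.$$
On $P$ we have $t\le1+o(1)$, and on $Q\cup Q'$ the function $t$ varies by at most $1/2+o(1)$. So each successful $d$ satisfies
$$0\le T-t(d)\le(|I|-j)+j/2+o(m).$$
By (1), the sum over $\mathcal D(h,T)$ is at least $m^{-|I|-j/2-o(m)}$. Thus $W(H,T)\ge m^{-3|I|/2-o(m)}$. Since $|I|\le\min(|H|,k)$ and $\Lambda\ge L$, this gives both asserted bounds.

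**Case 2: neither set is mixed.** For $i=1,2$ there is then a set $Q_i\subset P_i$, possibly empty, on which $f$ takes a constant nonzero value $a_i$, and with $\mu(P_i\setminus Q_i)\le3\varepsilon$.

To see this, suppose that $\mu(P_i)>3\varepsilon$. If every label class had mass below $\varepsilon$, some union of classes would have mass in $[\varepsilon,2\varepsilon)$, and $P_i$ would be mixed. So some class has mass at least $\varepsilon$, and its complement must have mass below $\varepsilon$.

Let $\alpha=\mu(Q_1)/(e\kappa)$ if this is at most $1-1/L$, and let $\alpha=1$ otherwise. In both cases $\mu(Q_1)\ge e\kappa\alpha(1-1/L)$. Put $m_1=\lfloor\alpha m\rfloor$ and $m_2=m-m_1$. If $m_i=0$, all terms with index $i$ below are omitted.

*Two distributions.* On $Q_1$ use the probability distribution
$$\pi_1(p)=\frac L{\mu(Q_1)\,p}.$$
If $\alpha<1$, put $c=\kappa(1-\alpha)\in[\kappa/L,\kappa]$. Note that then $\mu(P_1)\le e\kappa\alpha+3\varepsilon<1$. For $p\in P_2$, put $s(p)=v(p)-\mu(P_1)$. On $Q_2$ use
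$$\pi_2(p)=\frac L{\nu p}e^{-s(p)/c},\qquad \nu=\sum_{p\in Q_2}\frac Lpe^{-s(p)/c}.$$

The points $s(p)$, for $p\in P_2$, divide $[0,\mu(P_2)]$ into intervals of lengths $L/p\le L/y_0$. Consider the resulting Riemann sums for $e^{-s/c}$ and $(s/c)e^{-s/c}$. Both functions are at most $1$, and both have integral $c$ over $[0,\infty)$. Their tails beyond $\mu(P_2)\ge\log L-1$ are $O(c/L)$. Deleting $P_2\setminus Q_2$ changes each sum by at most $3\varepsilon=O(c/L)$. Therefore
$$\nu=c\,(1+O(1/L)),\qquad \mathbb E_{\pi_2}s=c\,(1+O(1/L)).\tag{7}$$

Let $\tau_i=\mathbb E_{\pi_i}t$. We have $\mu(P_1)+c\le\kappa+(e-1)\kappa\alpha+3\varepsilon$, and $(e-1)\kappa<1/2$. So (5) and (7) give
$$\tau_1\le\frac12,\qquad \tau_2\le1+\frac{\kappa+\alpha/2+O(\delta)}L .\tag{8}$$

*The choice of $H$ and $T$.* Apply Lemma 3 to $m_1$ copies of $\{0,a_1\}$ and $m_2$ copies of $\{0,a_2\}$. We obtain $H\ne0$ and integers $n_i\le m_i$, with $n_1+n_2<|H|$, such that every $h\in H$ has the form
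$$h=j_1a_1+j_2a_2,\qquad 0\le j_i\le n_i .$$
Set $T=n_1\tau_1+n_2\tau_2+m^{2/3}$. By (8),
$$T\le\Big(1-\frac\alpha2\Big)m+\Big(\kappa+\frac\alpha2+O(\delta)\Big)\frac mL\le m+(\kappa+O(\delta))\frac mL .\tag{9}$$

*The sum of $1/d$.* Fix $h$ and the corresponding $j_1,j_2$. Draw $j_1$ primes from $\pi_1$ and $j_2$ primes from $\pi_2$, all independently, and let $d$ be their product. Then $f(d)=h$.

We have $t(p)=O(1)$ and $s(p)/c=O(L^2)$. By (7) and Chebyshev's inequality, with probability at least $1/2$,
$$|t(d)-j_1\tau_1-j_2\tau_2|\le m^{2/3}\qquad\text{and}\qquad\sum s(p)/c\ge j_2-O(m/L),$$
where the sum runs over the primes drawn from $\pi_2$. Call such $d$ *good*. A given good $d$ has probability at most
$$\frac{j_1!\,j_2!}d\Big(\frac L{\mu(Q_1)}\Big)^{j_1}\Big(\frac L{e\nu}\Big)^{j_2}e^{O(m/L)} .$$
Now $j_i!\le3m\,(m_i/e)^{j_i}$. Also, each of
$$\frac{m_1L}{e\,\mu(Q_1)}\qquad\text{and}\qquad\frac{m_2L}{e^2\nu}$$
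is at most $(1+O(1/L))\,mL/(e^2\kappa)=(1+O(1/L))e^\Lambda$. Summing over good $d$ gives
$$\sum_{d\text{ good}}\frac1d\ge e^{-\Lambda(j_1+j_2)-O(m/L)}.\tag{10}$$

*The Dickman factor.* For good $d$, the number $r=T-t(d)$ satisfies
$$0\le r\le(n_1-j_1)\tau_1+(n_2-j_2)\tau_2+2m^{2/3}.$$
By (9), also $r\le(1-\alpha/2)m(1+O(1/L))$. So (1) gives $\rho(r)\ge e^{-\xi r-O(\delta m)}$, where
$$\xi=\log\big((1-\alpha/2)mL/e\big)\le\Lambda-\kappa-\alpha/2 .$$
Since $\xi=L+O(\log L)$, it follows from (8) that $\xi\tau_i\le\Lambda+O(\delta)$ for $i=1,2$. Hence
$$\rho(T-t(d))\ge e^{-\Lambda(n_1+n_2-j_1-j_2)-O(\delta m)} .$$
Together with (10), this gives $W(H,T)\ge e^{-\Lambda|H|-O(\delta m)}$. Since $\Lambda\le3L/2$, both asserted bounds follow. ∎

### 4.3. Counting the integers with label zero

Take $H$ and $T$ from Proposition 5. If $t(x)\le T+6$, then (6) and (2) already give
$$N_f(x)\ge\Psi_q(x,y)\ge x\,e^{-\Lambda m-O(\delta m)}.$$

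Suppose instead that $t(x)>T+6$. Define $X$ by $t(X)=t(x)-T-2$, so that $X\ge y^3$. Let $\mathcal B$ be the set of integers $b\in(X/y^{K+1},X]$ that have no prime factor $\le y$ and satisfy $f(b)\in H$.

Consider the products $bdw\le x$ in which $b\in\mathcal B$, $d\in\mathcal D(-f(b),T)$, and $w$ is $y$-smooth and coprime to $q$. They all have label $0$. They are distinct, because the three factors use disjoint sets of primes. Moreover,
$$t(x/bd)=t(X/b)+2+T-t(d)\in[2,3K].$$
So (6) applies, and
$$\frac{N_f(x)}x\ge\frac12\sum_{b\in\mathcal B}\frac1b\sum_{d\in\mathcal D(-f(b),T)}\frac{\rho\big(t(X/b)+2+T-t(d)\big)}d .\tag{11}$$

**Suppose that $H=G$.** Keep only the terms with $b\in(X/y,X]$. By (A) and partial summation, these satisfy $\sum1/b\gg1$. For such $b$ we have $t(X/b)+2\le4$, and (1) gives $\rho(r+4)\ge\rho(r)e^{-O(\delta m)}$ for $0\le r\le T$. Thus
$$N_f(x)/x\ge W(G,T)\,e^{-O(\delta m)}\ge e^{-\Lambda m-O(\delta m)} .$$

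**Suppose that $H\ne G$.** Put $k=m/|H|$, so that $2\le k\le m/2$. Put $u_b=\log(X/b)/\log y$, so that $t(X/b)=u_b+o(K)$ for $b\in\mathcal B$. By (1) with $K$ in place of $m$, we have $\rho(r)=K^{-r+o(K)}$ on $[0,10K]$. Therefore (11) gives
$$\frac{N_f(x)}x\ge K^{-o(K)}\,W(H,T)\sum_{b\in\mathcal B}\frac{\rho(u_b)}b .\tag{12}$$

To bound the last sum, write each $n\le X$ as $n=b\,\sigma(n)$, where $\sigma(n)$ is its largest $y$-smooth divisor. The map $n\mapsto f(b)\bmod H$ is a labelling with values in $G/H\cong\mathbb Z/k\mathbb Z$. Since $X>y_0$, Lemma 4 shows that at least $\gamma_kX/2$ integers $n\le X$ have $f(b)\in H$.

Put $\eta=\log K/\log y$, which is at most $1/4$. By convexity, $p^\eta-1\le K\log p/\log y$ for $p\le y$. So (C) gives
$$\sum_{n\le X}\sigma(n)^\eta\ll KX\exp\Big(\sum_{p\le y}\frac{p^\eta-1}p\Big)\le Xe^{O(K)} .$$
Hence the number of $n\le X$ with $n\le X/y$ or $\sigma(n)>y^K$ is at most
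$$X\big(1/y+K^{-K}e^{O(K)}\big)\le\gamma_kX/4 .$$
All the remaining $n$ with $f(b)\in H$ have $b\in\mathcal B$. By (A),
$$\frac{\gamma_k}4\le\frac1X\sum_{b\in\mathcal B}\Psi(X/b,y)\le2\sum_{b\in\mathcal B}\frac{\rho(u_b)}b .$$
Now (12) and Proposition 5 give
$$N_f(x)/x\ge\gamma_k\,m^{-3m/(2k)}K^{-o(K)} .$$

### 4.4. The induction

We have proved that, for all large $m$,
$$\Gamma_m\le\max\Big\{\Lambda m+O(\delta m),\ \ \max_{2\le k\le m/2}\Big(\Gamma_k+\frac{3m}{2k}L\Big)+o(K\log K)\Big\}.\tag{13}$$
Choose $m_0\ge100$ so that, for $m\ge m_0$, (13) holds, its first entry is at most $1.1\,mL$, and its $o$-term is at most $0.01\,K\log K$. Then choose $C_0\ge0$ so that $\Gamma_k\le C_0k$ for $2\le k<m_0$.

We claim that $\Gamma_m\le C_0m+1.1\,m\log m$ for all $m\ge2$. Let $m\ge m_0$, and assume the claim for smaller values. Then $K\log K\le C_0m+2.1\,mL$. By convexity, $1.1k+3m/(2k)\le0.8\,m$ for $2\le k\le m/2$. So the second entry in (13) is at most
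$$\tfrac12C_0m+0.8\,mL+0.01\,(C_0m+2.1\,mL)\le C_0m+0.9\,mL .$$
This proves the claim.

For large $m$, the same bound shows that the second entry in (13) is smaller than $\Lambda m$. Hence $\Gamma_m\le\Lambda m+O(\delta m)$. With the upper bound of Section 3, this proves Theorem 1. ∎

## 5. Logarithmic density

A *compound Poisson variable* on $G$ is a sum $Y=\sum_{a\ne0}N_a\,a$, where the $N_a$ are independent Poisson variables with rates $\beta_a\ge0$. Let $\lambda_m$ be the infimum of $\mathbb P(Y=0)$ over all such $Y$, and put $\lambda_1=1$.

**Proposition 6.** *We have $\lambda_m\ge\exp(-m/e-O(\log^2m))$.*

*Proof.* We first show that, for an absolute constant $C_1$ and all $m\ge2$,
$$\lambda_m\ge\min_{n\mid m,\ n>1}e^{-n/e-C_1L^2}\lambda_{m/n}.\tag{14}$$

Given rates $0\le\beta_a'\le\beta_a$, we may write $Y=Y'+Y''$, where the summands are independent compound Poisson variables and $Y'$ has rates $\beta'_a$. For any subgroup $H$, the image of $Y''$ in $G/H$ is again compound Poisson. Hence
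$$\mathbb P(Y=0)\ge\lambda_{m/|H|}\min_{h\in H}\mathbb P(Y'=h).\tag{15}$$
Let $D=\{a\ne0:\beta_a\ge1/m\}$. There are three cases.

*(i) $|D|\ge12L$.* Let $H$ be the subgroup generated by $D$. Put $S=D\cup\{0\}$ and $j=\lceil2|H|/|S|\rceil\le m$.

The $j$-fold sumset of $S$ equals $H$. Otherwise its stabilizer $J$ is a proper subgroup of $H$, so $S$ meets at least two cosets of $J$. Then $|S+J|-|J|\ge|S|/2$, and (E) makes the sumset larger than $H$, which is impossible.

Take $\beta_a'=1/m$ on $D$ and $\beta'_a=0$ elsewhere. Every $h\in H$ is a sum of at most $j$ elements of $D$, so
$$\mathbb P(Y'=h)\ge\frac{e^{-1}m^{-j}}{j!}\ge e^{-1-2jL}\ge e^{-|H|/3-2L-1}.$$
This suffices, since $1/3<1/e$.

*(ii) $|D|<12L$ and $\sum_{a\in D}\lfloor e\beta_a\rfloor\ge m-1$.* Apply Lemma 3 to $\lfloor e\beta_a\rfloor$ copies of $\{0,a\}$ for each $a\in D$. We obtain $H\ne0$ and integers $n_a\le e\beta_a$, with $\sum n_a<|H|$, such that each $h\in H$ equals $\sum j_aa$ for some $0\le j_a\le n_a$.

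Take $\beta_a'=n_a/e$ on $D$ and $\beta'_a=0$ elsewhere. Since $(n_a/e)^{j_a}/j_a!\ge1/(3m)$,
$$\mathbb P(Y'=h)\ge e^{-|H|/e}(3m)^{-|D|}\ge e^{-|H|/e-O(L^2)} .$$

*(iii) $|D|<12L$ and $\sum_{a\in D}\lfloor e\beta_a\rfloor<m-1$.* The total rate is at most $m/e+O(L)$. So all the $N_a$ vanish with probability at least $e^{-m/e-O(L)}$. This is the bound in (14) with $n=m$.

Together with (15), these cases prove (14). Iterating (14), we obtain a factorization $m=n_1\cdots n_r$, with all $n_i\ge2$, for which
$$\lambda_m\ge\exp\Big(-\frac{n_1+\dots+n_r}e-C_1rL^2\Big).$$
If $r=1$, this is the proposition. If $r\ge2$, then $\sum n_i\le m/2+2$ and $r=O(L)$, so the bound is stronger for large $m$. ∎

*Proof of Theorem 2.* The upper bound is the estimate $\gamma'_m\le3e^{-m/e}$ from Section 1. For the lower bound it suffices, as in Lemma 4, to consider an arbitrary labelling $f$.

Put $y=x^{1/m}$. Let $N$ be a random $y$-smooth integer with
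$$\mathbb P(N=n)=\frac1n\prod_{p\le y}\Big(1-\frac1p\Big).$$
For every character $\psi$ of $G$ we have $\mathbb E\,\psi(f(N))=\Theta(\psi\circ f,y)$. By (4), $f(N)$ therefore has a compound Poisson distribution.

For large $x$,
$$\mathbb E\,N^{1/\log y}\ll\exp\Big(\sum_{p\le y}\frac{p^{1/\log y}-1}p\Big)\ll1 .$$
Markov's inequality gives $\mathbb P(N>x)\ll e^{-m}$. By Proposition 6, this is less than $\lambda_m/2$ when $m$ is large. Therefore
$$\sum_{\substack{n\le x\\ f(n)=0}}\frac1n\ge\frac{\lambda_m}2\prod_{p\le y}\Big(1-\frac1p\Big)^{-1}\ge\frac{\lambda_m}{2m}\log x .$$
Hence $\gamma_m'\ge\lambda_m/(2m)\ge\exp(-m/e-O(\log^2m))$. ∎

## References

Numbered statements in [2] and [3] refer to the arXiv versions.

1. N. G. de Bruijn, *The asymptotic behaviour of a function occurring in the theory of primes*, J. Indian Math. Soc. 15 (1951), 25–32.
2. A. Granville and K. Soundararajan, *The spectrum of multiplicative functions*, Ann. of Math. 153 (2001), 407–470; arXiv:math/9909190.
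3. A. Granville and K. Soundararajan, *Decay of mean values of multiplicative functions*, Canad. J. Math. 55 (2003), 1191–1230; arXiv:math/9911246.
4. A. Granville and K. Soundararajan, *The number of unsieved integers up to $x$*, Acta Arith. 115 (2004), 305–328; arXiv:math/0308009.
5. R. R. Hall, *Proof of a conjecture of Heath-Brown concerning quadratic residues*, Proc. Edinburgh Math. Soc. 39 (1996), 581–588.
6. R. R. Hall and G. Tenenbaum, *Divisors*, Cambridge University Press, 1988.
7. A. Hildebrand, *Quantitative mean value theorems for nonnegative multiplicative functions II*, Acta Arith. 48 (1987), 209–260.
8. M. B. Nathanson, *Additive Number Theory: Inverse Problems and the Geometry of Sumsets*, Springer, 1996.
9. P. Pollack, *Bounds for the first several prime character nonresidues*, Proc. Amer. Math. Soc. 145 (2017), 2815–2826.
10. G. Tenenbaum, *Introduction to Analytic and Probabilistic Number Theory*, 3rd ed., American Mathematical Society, 2015.
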